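\documentclass[fleqn,oneside]{article}
\usepackage{indentfirst}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\def\CC{{\mathbb{C}}}
\def\ZZ{{\mathbb{Z}}}
\def\Aff{{\mathbb{A}}}
\def\HH{H\!H}
\def\Sp{\mathit{Sp}}
\def\SL{\mathit{SL}}
\def\PSL{\mathit{PSL}}
\def\mm{\mathfrak{m}}
\let\ot\otimes
\def\cl#1{{\langle #1\rangle}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\title{Nonlinearizable finite groups of automorphisms of Weyl algebras\\
and the Hochschild (co)homology of their invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

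Most of what is known about finite groups acting on Weyl algebras concerns
groups of linear automorphisms. For the first Weyl algebra this is no
restriction: by a theorem of J.~Alev \cite{Alev}, every finite subgroup of
$\Aut(A_1)$ is conjugate to a subgroup of $\SL_2(\CC)$. For the $n$-th Weyl
algebra and a finite group $G\subset\Sp_{2n}(\CC)$, the Hochschild homology and
cohomology of $A_n^G$ were computed in \cite{AFLS}, and the cup product in
\cite{SA}. Farinati, Solotar and Su\'arez-\'Alvarez \cite{FSS} carried the
additive computation over to generalized Weyl algebras, assuming that each
element of the group is conjugate to a diagonal automorphism.

Behind these results lies the \emph{linearization problem}: is every finite
subgroup of $\Aut(A_n)$ conjugate to a group of linear automorphisms? If it
were, the algebras treated in \cite{AFLS} would exhaust the rings of invariants
of Weyl algebras, and a given group would produce only finitely many of them for
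each $n$.

In this article we show that the answer is negative for every $n\geq3$. We
construct families, of arbitrarily large dimension, of pairwise non-conjugate
finite subgroups of $\Aut(A_n)$, none of which is linearizable although each of
their elements is. The failure persists in the derived category. The rings of
invariants are pairwise not derived equivalent, and none of them is derived
equivalent to the invariants of a linear group on any Weyl algebra. We also
compute their Hochschild homology and cohomology, whose dimensions turn out to
be those of a linear action. As far as we know, no nonlinearizable finite
subgroup of $\Aut(A_n)$ was known before.

For polynomial rings, nonlinearizable actions were discovered by G.~Schwarz
\cite{Schwarz}, and for finite groups by M.~Masuda, L.~Moser-Jauslin and
T.~Petrie \cite{MMP91}, \cite{MP}. They come from nontrivial equivariant vector
bundles. We borrow three ideas from this theory (see also \cite{KS},
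\cite{Mederer}): presenting a bundle as the kernel of a map of trivial bundles,
studying it along lines of fixed points, and recovering it as the normal bundle
of a fixed locus. The commutative results do not apply directly, because an
automorphism of $A_n$ need not preserve any filtration, and a Weyl algebra has
neither fixed loci nor normal bundles. To make these visible we reduce modulo a
prime and pass to the center, as in \cite{Tsu} and \cite{BKK}. A.~Tikaradze
\cite{Tik} used this reduction to show that the derived category of a ring of
invariants of this kind determines the abstract group. We follow his argument
and then extract from the center a finer invariant, which depends on the action.

Our examples are non-abelian. We do not settle the case $n=2$, nor that of
abelian subgroups of $\Aut(A_n)$.

\medskip

The plan of the article is the following.

In section \ref{sect:main} we fix the terminology and state the two main
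theorems.

In section \ref{sect:bundles} we construct a family of symplectic vector bundles
on the plane, equivariant for a binary dihedral group. We show that its members
remain distinct after pulling back along arbitrary equivariant maps.

Section \ref{sect:aut} turns these bundles into actions on Weyl algebras. In
section \ref{sect:modp} we recover the bundle, modulo a prime, from the derived
category of the invariants, and this finishes the proof of the first theorem.

Section \ref{sect:coho} contains the computation of Hochschild homology and
cohomology.

In section \ref{sect:apps} we give three applications: a nonlinearizable action
of the quaternion group on $A_3$, an abelian example on a generalized Weyl
algebra of rank three, and families of rigid algebras that are pairwise not
derived equivalent.

Unless another base is specified, algebras, automorphisms and equivalences are
$\CC$-linear. The crossed product of an algebra $A$ by a group $G$ is written
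$A*G$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite groups acting on Weyl algebras}\label{sect:main}

Given a commutative ring $k$, we write $A_n(k)$ for the algebra generated by
$x_1,\dots,x_n,\partial_1,\dots,\partial_n$ with relations
\[
[x_i,x_j]=[\partial_i,\partial_j]=0,\qquad [\partial_i,x_j]=\delta_{ij},
\]
and we put $A_n=A_n(\CC)$. The action of $\Sp_{2n}(\CC)$ on the span of the
generators extends to $A_n$, and the resulting automorphisms are called
\emph{linear}. A subgroup of $\Aut(A_n)$ is \emph{linearizable} if it is
conjugate in $\Aut(A_n)$ to a subgroup of $\Sp_{2n}(\CC)$.

Two algebras are \emph{derived equivalent} if their bounded derived categories
of modules are equivalent as triangulated categories. Isomorphic algebras, and
Morita equivalent ones, are derived equivalent. The algebra $A_n$ is simple and
its units are scalars, so for every finite $H\subset\Aut(A_n)$ the algebras
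$A_n^H$ and $A_n*H$ are Morita equivalent \cite[Chapter 2]{Mont}.

We will work with the binary dihedral group of order $4N$,
\[
G=\cl{\rho,\tau \mid \rho^{2N}=1,\ \tau^2=\rho^N,\ \tau\rho\tau^{-1}=\rho^{-1}},
\]
where $N\geq2$ is even. Its only involution is $z=\rho^N$, every element outside
$\cl\rho$ has square $z$, and every abelian subgroup is cyclic.

The main results of the article are the next two theorems.

\begin{teo}\label{thm:main}
Let $n\geq3$ and $d\geq0$, and let $G$ be the binary dihedral group of order
$16d+32$. There are injective homomorphisms $\theta_a:G\to\Aut(A_n)$, depending
polynomially on $a\in\CC^d$, whose images $G_a$ have the following properties.
\begin{enumerate}
\item Every abelian subgroup of $G_a$ is linearizable.
\item The algebra $A_n^{G_a}$ is not derived equivalent to $A_{n'}^H$ for any
$n'$ and any finite subgroup $H\subset\Sp_{2n'}(\CC)$. In particular, $G_a$ is
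not linearizable.
\item If $a\neq b$, then $A_n^{G_a}$ and $A_n^{G_b}$ are not derived equivalent.
In particular, $G_a$ and $G_b$ are not conjugate in $\Aut(A_n)$.
\end{enumerate}
\end{teo}

\begin{teo}\label{thm:coho}
For every $a\in\CC^d$ we have
\[
\dim\HH^j(A_n^{G_a})=\dim\HH_{2n-j}(A_n^{G_a})=
\begin{cases}
1&\text{if $j=0$ or $j=2n-4$,}\\
2&\text{if $j=2n-2$,}\\
4d+7&\text{if $j=2n$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{teo}

For example, $\Aut(A_3)$ contains uncountably many conjugacy classes of
subgroups isomorphic to the binary dihedral group of order $48$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A family of equivariant vector bundles}\label{sect:bundles}

In this section $K$ is an algebraically closed field whose characteristic does
not divide $2N$. We fix a primitive $2N$-th root of unity $\zeta\in K$ and put
$i=\zeta^{N/2}$.

Let $V=K^2$, with coordinate ring $S=K[x,y]$, and let $G$ act on $V$ by
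\[
\rho(x,y)=(\zeta^2x,\zeta^{-2}y),\qquad \tau(x,y)=(y,x).
\]
The kernel of this action is $\cl z$. For $j$ odd, let $W_j$ be the
representation of $G$ on $K^2$ given by
\[
\rho\mapsto\begin{pmatrix}\zeta^j&0\\0&\zeta^{-j}\end{pmatrix},\qquad
\tau\mapsto\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
It takes values in $\SL_2(K)$, and $z$ acts on it as $-1$.

A \emph{$G$-bundle} is a $G$-equivariant algebraic vector bundle on $V$. We
identify it with its $S$-module of sections. It is \emph{trivial} if it is
isomorphic to $V\times U$ for a representation $U$. A morphism of $G$-bundles
$V\times U\to V\times U'$ is a polynomial matrix $f$ such that
$f(gv)=gf(v)g^{-1}$ for all $g\in G$.

\subsection{The bundles}

Let $e=2d+3$ and $N=2e+2=4d+8$, so that $e$ is prime to $2N$. Substitution shows
that the matrices
\begin{alignat*}{2}
\alpha&=\diag(y^{d+1},x^{d+1}):W_e\to W_1,&\qquad
\alpha'&=\diag(x^{d+2},y^{d+2}):W_e\to W_{N-1},\\
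P&=\begin{pmatrix}0&x\\-y&0\end{pmatrix}:W_1\to W_1,&
Q&=\begin{pmatrix}0&y\\-x&0\end{pmatrix}:W_{N-1}\to W_{N-1}
\end{alignat*}
are morphisms between the corresponding trivial $G$-bundles. Let $h=xy$. For
$a\in K^d$ we define
\[
q_a(h)=(1+h)(1+a_1h+\dots+a_dh^d)
\]
and
\[
\Psi_a=\begin{pmatrix}\alpha&1+P&0\\ \alpha'&0&1+q_aQ\end{pmatrix}:
V\times(W_e\oplus W_1\oplus W_{N-1})\to V\times(W_1\oplus W_{N-1}).
\]

\begin{lem}\label{lem:bundle}
The map $\Psi_a$ is surjective. Its kernel $E_a$ is a $G$-bundle of rank two
with a $G$-invariant symplectic form, and $z$ acts on it as $-1$. The projection
$E_a\to V\times W_e$ is an isomorphism near the origin.
\end{lem}

\begin{proof}
We have $\det(1+P)=1+h$ and $\det(1+q_aQ)=1+hq_a^2$. These have no common zero,
since $q_a(-1)=0$. At a point where neither vanishes, such as the origin, the
last two block columns of $\Psi_a$ form an invertible matrix. At a point where
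one of them vanishes we have $xy\neq0$, so $\alpha$ and $\alpha'$ are
invertible. Then the first block column and the nonsingular one among the last
two form an invertible matrix. This proves surjectivity and the last assertion.
Since every $W_j$ has trivial determinant, the exact sequence defining $E_a$
gives an equivariant isomorphism $\Lambda^2E_a\cong S$.
\end{proof}

The same formulas make sense over any $\ZZ[\zeta,1/2N]$-algebra containing the
$a_j$. There $\Psi_a$ is still surjective, because it is so at each geometric
point. Hence $E_a$ and its symplectic form are compatible with base change. For
$r\geq1$ we put
\[
F_a=E_a\oplus\bigl(V\times W_e^{\oplus(r-1)}\bigr).
\]

\subsection{An invariant}

For $l\in\ZZ$, the element $\gamma_l=\rho^l\tau$ fixes pointwise the line in $V$
parametrized by
\[
\ell_l(t)=(\zeta^lt,\zeta^{-l}t),
\]
and has no other fixed point. Let $F$ be a $G$-bundle whose fibre at the origin
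is isomorphic to $U=W_e^{\oplus r}$, and let $\mm=(x,y)$. Averaging over $G$
gives an equivariant linear section of $F\to F/\mm F$, and hence an equivariant
isomorphism
\[
\sigma:F/\mm^eF\to S/\mm^e\ot U.
\]

The element $\gamma_l$ acts linearly on the $K[t]$-module $\ell_l^*F$, with
square $-1$. Its eigenspaces $F_l^\pm$ for the eigenvalues $\pm i$ are free
$K[t]$-modules of rank $r$. If $U_l^\pm$ are the eigenspaces of $\gamma_l$ in
$U$, then $\sigma$ induces isomorphisms
\[
F_l^\pm/t^eF_l^\pm\to K[t]/(t^e)\ot U_l^\pm .
\]
Let $\delta_l^\pm$ be their determinants with respect to a $K[t]$-basis of
$F_l^\pm$ and a $K$-basis of $U_l^\pm$. The units of $K[t]$ are constant, so a
change of bases only multiplies $\delta_l^\pm$ by a scalar. We define
\[
u_l(F)\in 1+tK[t]/(t^e)
\]
to be the scalar multiple of $\delta_l^+/\delta_l^-$ with constant term $1$.

\begin{lem}\label{lem:welldef}
The element $u_l(F)$ does not depend on $\sigma$.
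\end{lem}

\begin{proof}
Let $f$ be an equivariant endomorphism of $S/\mm^e\ot W_e$, written as a
$2\times2$ matrix. By equivariance under $\rho$, a monomial $x^jy^k$ can occur
in a diagonal entry only if $j-k\equiv0$ modulo $N$, and in an off-diagonal
entry only if $j-k\equiv\pm e$ modulo $N$. Since $j+k<e<N/2$, the off-diagonal
entries vanish and the diagonal ones are polynomials in $h$. Equivariance under
$\tau$ makes the two diagonal entries equal. Thus $f$ is a scalar matrix.

It follows that two choices of $\sigma$ differ by an automorphism of
$S/\mm^e\ot K^r\ot W_e$ of the form $M\ot1$, with $M\in GL_r(S/\mm^e)$. Such an
automorphism multiplies both $\delta_l^+$ and $\delta_l^-$ by $\ell_l^*\det M$.
\end{proof}

Clearly $u_l$ is multiplicative on direct sums and equals $1$ on trivial
bundles. We write
\[
c(t)=\frac{1-it}{1+it},
\]
and note that $c(-t)=c(t)^{-1}$.

\begin{lem}\label{lem:value}
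We have $u_l(F_a)=c(t)\,c\bigl((-1)^lt\,q_a(t^2)\bigr)$.
\end{lem}

\begin{proof}
We may assume that $r=1$, and we take for $\sigma$ the projection onto $W_e$. On
$W_j$ the element $\gamma_l$ has matrix
$\left(\begin{smallmatrix}0&-\zeta^{jl}\\ \zeta^{-jl}&0\end{smallmatrix}\right)$.
Since $\zeta^{N-1}=-\zeta^{-1}$, this gives
\[
P(\ell_l(t))=-t\gamma_l\ \text{ on }W_1,\qquad
Q(\ell_l(t))=-(-1)^lt\gamma_l\ \text{ on }W_{N-1}.
\]
Along the line, $\alpha$ and $\alpha'$ are $t^{d+1}$ and $t^{d+2}$ times
constant isomorphisms that commute with $\gamma_l$. In suitable bases of the
eigenspaces, the two components of $\Psi_a$ are therefore
\[
\begin{pmatrix}t^{d+1}&\beta_\pm&0\\ t^{d+2}&0&\beta'_\pm\end{pmatrix},
\qquad \beta_\pm=1\mp it,\quad \beta'_\pm=1\mp i(-1)^lt\,q_a(t^2).
\]
These matrices are surjective over $K[t]$. Their kernels are thus generated by
the vectors of signed maximal minors,
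\[
(\beta_\pm\beta'_\pm,\ -t^{d+1}\beta'_\pm,\ -t^{d+2}\beta_\pm).
\]
Taking first coordinates we get $\delta_l^\pm=\beta_\pm\beta'_\pm$.
\end{proof}

\subsection{Comparison of the bundles}

Let $\varphi$ be an automorphism of $G$. We say that a morphism $\phi:V\to V$ is
\emph{$\varphi$-equivariant} if $\phi(gv)=\varphi(g)\phi(v)$ for all $g$ and
$v$. The pull-back $\phi^*F$ of a $G$-bundle is then a $G$-bundle, on which $g$
acts through $\varphi(g)$. We do not require $\phi$ to be invertible.

\begin{prop}\label{prop:bundles}
The $G$-bundle $F_a$ is not trivial. If $F_a\cong\phi^*F_b$ for some
$\varphi\in\Aut(G)$ and some $\varphi$-equivariant $\phi:V\to V$, then $a=b$.
\end{prop}

\begin{proof}
By lemma \ref{lem:value}, $u_0(F_a)u_1(F_a)=c(t)^2=1-4it+\cdots$. This is not
$1$, so $F_a$ is not trivial.

Suppose now that $F_a\cong\phi^*F_b$. The origin is the only fixed point of $G$,
so $\phi(0)=0$. The element $\varphi(\rho)$ has order $2N>4$, so it is a power
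$\rho^j$. Comparing the eigenvalues of $\rho$ on the fibres at the origin gives
$je\equiv\pm e$, and hence $j\equiv\pm1$, modulo $2N$. Replacing $\phi$ by
$\tau\circ\phi$ if necessary, we may assume that $\varphi(\rho)=\rho$ and
$\varphi(\tau)=\rho^s\tau$ for some $s$.

Then $\varphi(\gamma_l)=\gamma_{l+s}$, so that
$\phi(\ell_l(t))=\ell_{l+s}(\lambda_l(t))$ with $\lambda_l\in tK[t]$. The
trivialization $\sigma$, the eigenspaces and their bases used to compute
$u_{l+s}(F_b)$ pull back to data that compute $u_l(\phi^*F_b)$. Therefore
\begin{equation}\label{eq:pull}
u_l(F_a)(t)=u_{l+s}(F_b)(\lambda_l(t))\quad\text{in }K[t]/(t^e).
\end{equation}

Since $\phi$ commutes with $\rho$, its first component only involves monomials
$x^jy^k$ with $j-k\equiv1$ modulo $N$. It is thus congruent modulo $\mm^e$ to
$x\psi(h)$ for some polynomial $\psi$. Evaluating on $\ell_l(t)$, we find that
modulo $t^e$
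\[
\lambda_l(t)\equiv\lambda(t):=\zeta^{-s}t\psi(t^2),
\]
which is independent of $l$.

The map $c$ is injective on $tK[t]/(t^e)$, and so is squaring on
$1+tK[t]/(t^e)$. The product of the equations \eqref{eq:pull} for $l=0$ and
$l=1$ reads $c(t)^2=c(\lambda(t))^2$, whence $\lambda(t)\equiv t$. Their
quotient now reads
\[
c\bigl(t\,q_a(t^2)\bigr)^2=c\bigl((-1)^st\,q_b(t^2)\bigr)^2 .
\]
As $e=2d+3$, this means that $q_a\equiv(-1)^sq_b$ modulo $h^{d+1}$. The constant
terms show that $s$ is even. Dividing by $1+h$, we obtain $a=b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From bundles to automorphisms}\label{sect:aut}

Let $k$ be a commutative ring in which $2$ is invertible, and let $S=k[x,y]$.
Let $F$ be a free $S$-module with a symplectic form $\omega$ and a symplectic
basis $w_1,\dots,w_{2r}$. We denote by $C=S\ot A_r(k)$ the $S$-algebra generated
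by $F$ with relations $[w,w']=\omega(w,w')$. Then
\[
A:=A_2(k)\ot A_r(k)=A_{r+2}(k)
\]
is obtained from $C$ by adjoining two commuting elements $\partial_x$ and
$\partial_y$, whose commutators with elements of $C$ are the partial
derivatives.

Let $\Gamma$ be the group of $k$-automorphisms of $C$ that preserve $F$ and act
linearly on $x$ and $y$. Equivalently, $\Gamma$ consists of the symplectic
automorphisms of the vector bundle $F$ that cover a linear automorphism of the
plane.

\begin{prop}\label{prop:theta}
The action of $\Gamma$ on $C$ extends to a homomorphism
$\theta:\Gamma\to\Aut_k(A)$, compatible with change of the base ring. For
$g\in\Gamma$, the elements $\theta(g)(\partial_x)$ and $\theta(g)(\partial_y)$
lie in $k\partial_x+k\partial_y+C$. If $g$ has a constant matrix in the basis
$(w_j)$, then $\theta(g)$ is linear.
\end{prop}

\begin{proof}
Let $T\subset C$ be the $S$-span of the elements $ww'+w'w$ with $w,w'\in F$. The
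adjoint action identifies $T$ with the Lie algebra $\mathfrak{sp}(F)$. It
therefore identifies the Lie subalgebra
\[
\mathfrak a=S\partial_x\oplus S\partial_y\oplus T\subset A
\]
with the Lie algebra of those $k$-derivations of $C$ that preserve $S$ and $F$.
Conjugation of derivations gives an action of $\Gamma$ on $\mathfrak a$. This
action preserves the bracket, is semilinear over $S$, agrees on $T$ with the
action on $C$, and satisfies $[g\xi,gf]=g[\xi,f]$ for $\xi\in\mathfrak a$ and
$f\in C$.

Hence $g|_C$ and the elements $g\partial_x,g\partial_y\in\mathfrak a$ satisfy
the defining relations of $A$, and they define an endomorphism $\theta(g)$. By
semilinearity, $\theta(g)$ agrees with $g$ on all of $\mathfrak a$. Since $C$
and $\mathfrak a$ generate $A$, we get $\theta(gg')=\theta(g)\theta(g')$. The
remaining assertions are immediate from the construction.
\end{proof}

\paragraph{Definition of $\theta_a$.}
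Take $k=\CC[a_1,\dots,a_d]$ and $r=n-2$. By the Quillen--Suslin theorem, the
projective $k[x,y]$-module $E_a$ is free. It has rank two, so rescaling one
basis vector gives a symplectic basis. Thus $F_a$ has a symplectic basis, and
the action of $G$ on $F_a$ is a homomorphism $G\to\Gamma$. Composing it with
$\theta$ we obtain a $k$-linear action of $G$ on $A_n(k)$. We let $\theta_a$ be
its specialization at $a\in\CC^d$. It is injective, because $G/\cl z$ acts
faithfully on $S$ and $z$ acts as $-1$ on $F_a$.

\paragraph{Proof of part 1 of theorem \ref{thm:main}.}
Masuda, Moser-Jauslin and Petrie \cite{MMP96} proved that every equivariant
algebraic vector bundle over a representation of an abelian reductive complex
group is trivial. If $G'\subset G$ is abelian, there is therefore a
$G'$-equivariant isomorphism $E_a\cong V\times W_e$. Its determinant is a unit
of $\CC[x,y]$, hence a constant, so after rescaling it is symplectic.

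This isomorphism gives an element of $\Gamma$ that conjugates the action of $G'$
on $F_a$ to its action on $V\times W_e^{\oplus(n-2)}$. By proposition
\ref{prop:theta}, $\theta_a|_{G'}$ is conjugate to the linear action determined
by the symplectic representation
\begin{equation}\label{eq:model}
V\oplus V^*\oplus W_e^{\oplus(n-2)}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction modulo $p$ and proof of the first theorem}\label{sect:modp}

In this section $N\geq2$ is any even integer. We call \emph{admissible} a
$G$-bundle $F$ of positive rank on which $z$ acts as $-1$, equipped with an
invariant symplectic form and a symplectic basis. By proposition
\ref{prop:theta}, an admissible bundle determines an action of $G$ on a Weyl
algebra.

\subsection{The center}

Let $K$ be algebraically closed of characteristic $p>0$, with $p\nmid 2N$, and
let $F$ be admissible over $K$. The center of $A=A_{r+2}(K)$ is the polynomial
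ring
\[
Z=K[x^p,y^p,\partial_x^p,\partial_y^p,w_1^p,\dots,w_{2r}^p];
\]
see \cite{BKK}. We put $Z_0=K[x^p,y^p]$ and $F^{[p]}=\bigoplus_jZ_0w_j^p$.

Let $I\subset Z$ be the ideal generated by the elements $f-z(f)$ with $f\in Z$,
that is, the ideal of the fixed locus of $z$. The element $z$ fixes
$x,y,\partial_x,\partial_y$ and changes the sign of each $w_j$. So
$I=(w_1^p,\dots,w_{2r}^p)$, and $\bar Z:=Z/I$ is the polynomial ring
$Z_0[\partial_x^p,\partial_y^p]$.

\begin{lem}\label{lem:center}
\begin{enumerate}
\item Taking $p$-th powers gives an equivariant ring isomorphism $S\to Z_0$ and
a compatible equivariant isomorphism of modules $F\to F^{[p]}$.
\item The fixed locus in $\Spec Z$ of each $g\neq1$ has codimension at least
two.
\item There is an equivariant $Z_0$-algebra map $\pi:\bar Z\to Z_0$. For any
such map, $Z_0\ot_{\bar Z}I/I^2\cong F^{[p]}$ equivariantly.
\end{enumerate}
\end{lem}

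\begin{proof}
We use Jacobson's formula, which says that $(u+v)^p-u^p-v^p$ is a linear
combination of iterated commutators of length $p$ in $u$ and $v$.

For $u,v\in F$ the commutator $[u,v]$ is central in $C$. As $p>2$, it follows
that $(\sum f_jw_j)^p=\sum f_j^pw_j^p$ for $f_j\in S$. Since $K$ is perfect,
this proves part 1.

If $z$ is a power of $g$, the fixed locus of $g$ is contained in that of $z$,
which has codimension $2r$. Otherwise $g$ is a noncentral power of $\rho$, and
its fixed locus is contained in $\{x^p=y^p=0\}$. This proves part 2.

By proposition \ref{prop:theta}, $g$ sends $\partial_x$ to an element $D+f$ with
$D\in K\partial_x+K\partial_y$ and $f\in C$. By Jacobson's formula,
$(D+f)^p-D^p$ lies in $C$. It is also central, so it lies in
$Z_0[w_1^p,\dots,w_{2r}^p]$. The same holds for $\partial_y$. Hence the
submodule
\[
M=Z_0\oplus Z_0\partial_x^p\oplus Z_0\partial_y^p\subset\bar Z
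\]
is stable under $G$. Averaging gives an equivariant $Z_0$-linear projection
$M\to Z_0$. It extends to an algebra map $\pi$, which is equivariant because $M$
generates $\bar Z$. Finally, $I/I^2=\bar Z\ot_{Z_0}F^{[p]}$, which gives the
last assertion.
\end{proof}

\subsection{Derived equivalences}

The next two lemmas follow the method of \cite{Tik}. We prove them in the form
that we need.

\begin{lem}\label{lem:spread}
Let $H\subset\Aut(A_n)$ and $H'\subset\Aut(A_{n'})$ be finite groups such that
$A_n^H$ and $A_{n'}^{H'}$ are derived equivalent. There is a finitely generated
subring $R\subset\CC$, over which both actions are defined, with the following
property. For every homomorphism from $R$ to a field $K$, the centers of
$A_n(K)*H$ and $A_{n'}(K)*H'$ are isomorphic $K$-algebras.
\end{lem}

\begin{proof}
The algebras $B=A_n*H$ and $B'=A_{n'}*H'$ are derived equivalent. By Rickard's
theorem \cite{Rickard}, there are bounded complexes of bimodules $X$ and $Y$,
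perfect on each side, such that $X\ot^L_{B'}Y\cong B$ and $Y\ot^L_BX\cong B'$ in
the derived categories of bimodules.

The enveloping algebras involved are crossed products of Weyl algebras by finite
groups, so they are noetherian of finite global dimension. We may thus assume
that $X$ and $Y$ are bounded complexes of finitely generated projective
bimodules. We also choose a resolution $L\to B$ of the same kind and a
quasi-isomorphism $f:L\to X\ot_{B'}Y$, and we do likewise for $B'$. These data
involve finitely many coefficients, so they have models over a finitely
generated subring $R\subset\CC$.

From now on we only invert elements of $R$. We use repeatedly that a finitely
generated module over an $R$-algebra which vanishes after tensoring with $\CC$
is killed by a nonzero element of $R$. In particular, we may assume that
$L_R\to B_R$ is a resolution.

Let $M$ be a cohomology module of $X_R$. It is a finitely generated bimodule,
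and $M\ot_R\CC$ is a finitely generated left module. Choose finitely many
elements of $M$ that generate $M$ as a bimodule and $M\ot_R\CC$ as a left
module. Let $M_0$ be the left submodule they generate, so that $M/M_0$ is
$R$-torsion. After inverting one element of $R$, the products of the chosen
elements by the finitely many algebra generators of $B'_R$ lie in $M_0$. Then
$M_0$ is a sub-bimodule, so $M_0=M$. Arguing in this way on both sides, we may
assume that the cohomology of $X_R$ and $Y_R$ is finitely generated on each
side.

Since $B_R$ and $B'_R$ are noetherian, the cohomology of $X_R\ot_{B'_R}Y_R$ is
then a finitely generated left $B_R$-module. So is that of the cone of $f_R$.
After one more localization this cone is acyclic. It is a bounded complex of
flat $R$-modules, so it remains acyclic over $K$. The same argument applies to
$B'$.

Thus $X_K$ and $Y_K$ are mutually inverse. They induce an isomorphism between
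the endomorphism algebras of $B_K$ and $B'_K$ in the derived categories of
bimodules, and these algebras are the centers.
\end{proof}

\begin{lem}\label{lem:lift}
Let $K$ be algebraically closed of characteristic $p$. Let $H$ and $H'$ be
finite groups of order prime to $p$ acting on polynomial $K$-algebras $Z$ and
$Z'$. Suppose that the fixed locus of each nontrivial element has codimension at
least two. Then every isomorphism $Z'^{H'}\to Z^H$ extends to an isomorphism
$Z'\to Z$ which is equivariant with respect to an isomorphism $H\cong H'$.
\end{lem}

\begin{proof}
Identify the two rings of invariants, and embed the fraction fields of $Z$ and
$Z'$ in an algebraic closure of their common field of invariants. Both
extensions are Galois, and they are unramified in codimension one over $Z^H$.
Their compositum is therefore a Galois extension of the fraction field of $Z$,
of degree prime to $p$ and unramified in codimension one over $Z$. By purity of
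the branch locus \cite[Expos\'e X]{SGA1}, it defines a connected \'etale Galois
cover of the affine space $\Spec Z$. An affine space has no nontrivial such
cover of degree prime to $p$ \cite[Expos\'e XIII]{SGA1}.

By symmetry, the two fraction fields coincide. Now $Z$ and $Z'$ are both the
integral closure of $Z^H$ in this field, and $H$ and $H'$ are both its Galois
group.
\end{proof}

\subsection{Recovering the bundle}

Let $F$ be an admissible bundle over $\CC$. The matrices of the elements of $G$
in its symplectic basis have their coefficients in a finitely generated ring
$R$. A homomorphism $R\to K$ then gives an admissible bundle $F_K$ over $K$.

\begin{prop}\label{prop:recover}
Let $G$ act on $A_n$ through an admissible bundle $F$.
\begin{enumerate}
\item Suppose that $A_n^G$ is derived equivalent to $A_{n'}^H$ for a finite
group $H\subset\Sp_{2n'}(\CC)$. Then $F_K$ is trivial.
\item Suppose that $A_n^G$ is derived equivalent to the invariants of the action
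given by another admissible bundle $F'$. Then $F_K\cong\phi^*F'_K$ for some
$\varphi\in\Aut(G)$ and some $\varphi$-equivariant $\phi:V\to V$.
\end{enumerate}
In both cases the conclusion holds for a suitable finitely generated subring
$R\subset\CC$ and all homomorphisms from $R$ to algebraically closed fields $K$
of positive characteristic.
\end{prop}

\begin{proof}
In the second case, write $H$ for the second copy of $G$. Take $R$ as in lemma
\ref{lem:spread}, and enlarge it so that it contains $\zeta$, $1/2N$ and
$1/|H|$. In the first case, invert also a nonzero entry of $g-1$ for each
$g\neq1$ in $H$.

Let $Z$ and $Z'$ be the centers of the two Weyl algebras over $K$. The action of
$G$ on $Z$ satisfies the hypothesis of lemma \ref{lem:lift}, by lemma
\ref{lem:center}. So does the action of $H$ on $Z'$. In the second case this is
again lemma \ref{lem:center}. In the first case $H$ acts linearly and faithfully
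on the $p$-th powers of the generators, by semisimple matrices of determinant
one, and none of these is a reflection.

If $\sum f_gg\in A_n(K)*G$ commutes with $Z$, then $f_g=0$ for $g\neq1$, because
$A_n(K)$ is a domain and $G$ acts faithfully on $Z$. So the center of
$A_n(K)*G$ is $Z^G$, and similarly for $H$. Lemmas \ref{lem:spread} and
\ref{lem:lift} now provide an isomorphism $\varphi:G\to H$ and an equivariant
$K$-algebra isomorphism $Z'\to Z$.

The element $\varphi(z)$ is the only involution of $H$. Let $I'\subset Z'$ be
the ideal of its fixed locus and let $\bar Z'=Z'/I'$. We obtain compatible
equivariant isomorphisms $\bar Z'\cong\bar Z$ and $I'/I'^2\cong I/I^2$. By
lemma \ref{lem:center},
\begin{equation}\label{eq:conormal}
F_K^{[p]}\cong Z_0\ot_{\bar Z'}I'/I'^2,
\end{equation}
where $\bar Z'$ acts on $Z_0$ through $\pi$.

In the first case the action on $Z'$ is linear. Then $I'/I'^2=\bar Z'\ot U$,
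where $U$ is the $(-1)$-eigenspace of $\varphi(z)$ in the span of the variables.
So $F_K^{[p]}\cong Z_0\ot U$, and part 1 of lemma \ref{lem:center} shows that
$F_K$ is trivial.

In the second case $I'/I'^2=\bar Z'\ot_{Z'_0}F_K'^{[p]}$. So
\eqref{eq:conormal} says that $F_K^{[p]}$ is obtained from $F_K'^{[p]}$ by base
change along the equivariant map
\[
Z'_0\to\bar Z'\cong\bar Z\xrightarrow{\ \pi\ }Z_0.
\]
We transport this map to $S$ by means of the isomorphisms $S\to Z_0'$ and
$S\to Z_0$ of lemma \ref{lem:center}. Both are semilinear for the Frobenius map
of $K$, so the result is a $K$-algebra map $S\to S$. It defines the required
morphism $\phi$.
\end{proof}

\paragraph{End of the proof of theorem \ref{thm:main}.}
We apply proposition \ref{prop:recover} to the bundles $F_a$. We may enlarge $R$
so that it contains the $a_j$ and the coefficients of the chosen symplectic
basis of $E_a$. This basis then lies in the kernel of $\Psi_a$ over $R$. It is a
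basis of that kernel, because the symplectic form takes the value $1$ on it.
Hence $(F_a)_K$ is the bundle $F_{\bar a}$ of section \ref{sect:bundles}, where
$\bar a\in K^d$ is the image of $a$. We take for $K$ an algebraic closure of the
residue field of a maximal ideal of $R$, which is a finite field.

If part 2 of the theorem were false, $F_{\bar a}$ would be trivial. This
contradicts proposition \ref{prop:bundles}.

Suppose that $A_n^{G_a}$ and $A_n^{G_b}$ are derived equivalent and that
$a_j\neq b_j$ for some $j$. We enlarge $R$ in the same way for $b$, and we
invert $a_j-b_j$ before choosing $K$. Then $\bar a\neq\bar b$, while
$F_{\bar a}\cong\phi^*F_{\bar b}$. This again contradicts proposition
\ref{prop:bundles}, and part 3 follows. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomology}\label{sect:coho}

Let $A=A_n$ and let $H\subset\Aut(A)$ be finite. As in \cite{AFLS} and
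\cite[Section 4]{FSS}, the Morita equivalence between $A^H$ and $A*H$ gives
\begin{equation}\label{eq:decomp}
\HH^*(A^H)\cong\bigoplus_{\cl g}H^*(A,Ag)^{\mathcal Z_g},\qquad
\HH_*(A^H)\cong\bigoplus_{\cl g}H_*(A,Ag)^{\mathcal Z_g}.
\end{equation}
Here the sums run over the conjugacy classes of $H$, and $\mathcal Z_g$ is the
centralizer of $g$ in $H$.

For linear groups, the summands are determined in \cite{AFLS}. If
$g\in\Sp_{2n}(\CC)$ has finite order and $\nu(g)$ is the rank of $g-1$, then
$H^*(A,Ag)$ and $H_*(A,Ag)$ are one-dimensional, concentrated in degrees
$\nu(g)$ and $2n-\nu(g)$ respectively. Moreover, every linear automorphism of
finite order that commutes with $g$ acts trivially on them. In particular,
$\nu(g)$ is well defined for every linearizable $g$ of finite order.

\begin{prop}\label{prop:local}
Let $H\subset\Aut(A_n)$ be a finite group whose abelian subgroups are
linearizable. Then both $\dim\HH^j(A_n^H)$ and $\dim\HH_{2n-j}(A_n^H)$ equal the
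number of conjugacy classes $\cl g$ of $H$ with $\nu(g)=j$.
\end{prop}

\begin{proof}
Let $g\in H$ and $g'\in\mathcal Z_g$. Some $\psi\in\Aut(A)$ conjugates both $g$
and $g'$ to linear automorphisms. It identifies $H^*(A,Ag)$ with
$H^*(A,A\psi g\psi^{-1})$, and the action of $g'$ with that of
$\psi g'\psi^{-1}$. So $H^*(A,Ag)$ is one-dimensional, it lies in degree
$\nu(g)$, and $g'$ acts trivially on it. The same argument works for homology.
The statement now follows from \eqref{eq:decomp}.
\end{proof}

The proposition applies to $G_a$ by part 1 of theorem \ref{thm:main}, and
$\nu(g)$ is the rank of $g-1$ on the representation \eqref{eq:model}. Since $e$
is prime to $2N$, no nontrivial element of $G$ has a nonzero fixed vector in
$W_e$. The conjugacy classes of $G$ and the values of $\nu$ are collected in the
following table:
\[
\begin{array}{||c|c|c|c||}
\hline
g&\text{number of classes}&\text{rank of $g-1$ on }V\oplus V^*&\nu(g)\\
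\hline\hline
1&1&0&0\\ \hline
z&1&0&2n-4\\ \hline
\tau,\ \rho\tau&2&2&2n-2\\ \hline
\rho^j,\ 0<j<N&N-1&4&2n\\ \hline
\end{array}
\]
As $N-1=4d+7$, theorem \ref{thm:coho} is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}\label{sect:apps}

\subsection{The quaternion group}

Linearization already fails for a group of order $8$. Here the bundle comes from
a non-free projective ideal of the quantum plane, which is the generalized Weyl
algebra over $K[h]$ with defining polynomial $h$ and automorphism
$h\mapsto-h$. The ideal is of the type introduced by Ojanguren and Sridharan
\cite{OS}; see also \cite{Stafford}.

\begin{prop}\label{prop:Q8}
There is a subgroup of $\Aut(A_3)$ isomorphic to the quaternion group whose ring
of invariants is not derived equivalent to $A_{n'}^H$ for any finite
$H\subset\Sp_{2n'}(\CC)$. In particular, it is not linearizable.
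\end{prop}

\begin{proof}
Take $N=2$, so that $G$ is the quaternion group and $W_{N-1}=W_1$. Let $K$ be
algebraically closed of characteristic different from $2$, and let $\Lambda$ be
the algebra of endomorphisms of the $G$-bundle $V\times W_1$. It contains
\[
X=P+Q=(x+y)\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
Y=P-Q=(x-y)\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and these elements anticommute.

Each of the four characters of $G/\cl z$ occurs once in $\End(W_1)$. The
corresponding components of $S$ are free of rank one over
$K[(x+y)^2,(x-y)^2]$, with generators $1$, $x+y$, $x-y$ and $x^2-y^2$. It
follows that $\Lambda=K\cl{X,Y}/(XY+YX)$.

The right ideal generated by $1+X$ and $1+Y$ contains their commutator $2XY$. It
therefore contains $Y=(1+X)Y-XY$, and so it contains $1$. Hence
\[
(1+X,\ 1+Y):V\times(W_1\oplus W_1)\to V\times W_1
\]
is surjective. Its kernel $E$ has rank two and trivial determinant, and its
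fibre at the origin is $W_1$. Over $\CC$ it has a symplectic basis, as in
section \ref{sect:aut}, so it is admissible. By proposition
\ref{prop:recover}, it is enough to show that $E$ is nontrivial over every $K$.

If $E$ were trivial, the right $\Lambda$-module of morphisms $V\times W_1\to E$
would be free of rank one. Since $\Lambda$ is a domain, this module is
isomorphic to the right ideal
\[
J=\{u\in\Lambda:(1+X)u\in(1+Y)\Lambda\}.
\]
Suppose then that $J=u\Lambda$. The elements $X^2$ and $Y^2$ are central, so $J$
contains
\[
1-Y^2\qquad\text{and}\qquad(1-X)(1+Y)=(1+Y)-(1-Y)X .
\]
Considering degrees in $X$, the first of these shows that $u\in K[Y]$. The
second then shows that $u$ divides both $1+Y$ and $1-Y$. Thus $u$ is a unit and
$1+X\in(1+Y)\Lambda$, which is false.
\end{proof}

\subsection{A generalized Weyl algebra of rank three}

By \cite[Lemma 4.1]{FSS}, the algebra $B=A_1^{\{\pm1\}}$ is a generalized Weyl
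algebra with a defining polynomial of degree two. It is thus a primitive
quotient of the enveloping algebra of $\mathfrak{sl}_2$. By a result of
O.~Fleury recalled in \cite[Section 5.2]{FSS}, every finite subgroup of
$\Aut(B)$ is conjugate to a subgroup of $\PSL_2(\CC)$. The analogous statement
for the generalized Weyl algebra $A_2\ot B$ is false, even for abelian groups.

\begin{prop}
There is a Klein four-group in $\Aut(A_2\ot B)$ that is not conjugate to a
subgroup of $\Sp_4(\CC)\times\PSL_2(\CC)$.
\end{prop}

\begin{proof}
For the action of proposition \ref{prop:Q8} we have $A_3^{\cl z}=A_2\ot B$. The
Klein four-group $G/\cl z$ acts faithfully on this algebra, with invariants
$A_3^G$. Suppose that it is conjugate to a subgroup of
$\Sp_4(\CC)\times\PSL_2(\CC)$, and let $H$ be the preimage of that subgroup in
$\Sp_4(\CC)\times\SL_2(\CC)$. Then $A_3^G\cong A_3^H$, which contradicts
proposition \ref{prop:Q8}.
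\end{proof}

\subsection{Rigid algebras with moduli}

Let $n\geq4$. By theorem \ref{thm:coho}, the groups $\HH^1$, $\HH^2$ and $\HH^3$
of $A_n^{G_a}$ all vanish. So every derivation of $A_n^{G_a}$ is inner, and
every formal deformation of it is trivial.

On the other hand, $(A_n\ot\CC[a_1,\dots,a_d])^G$ is a direct summand of a free
$\CC[a_1,\dots,a_d]$-module. It is therefore a flat family of algebras over
$\Aff^d$, with fibres $A_n^{G_a}$. This family is formally trivial at each
point, and yet by theorem \ref{thm:main} no two of its fibres are derived
equivalent.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Alev} J.~Alev, Action de groupes sur $A_1(\CC)$, in \emph{Ring theory
(Antwerp, 1985)}, Lecture Notes in Math. 1197, Springer, 1986, 1--9.

\bibitem{AFLS} J.~Alev, M.~Farinati, T.~Lambre and A.~Solotar, Homologie des
invariants d'une alg\`ebre de Weyl sous l'action d'un groupe fini, \emph{J.
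Algebra} 232 (2000), 564--577.

\bibitem{BKK} A.~Belov-Kanel and M.~Kontsevich, Automorphisms of the Weyl
algebra, \emph{Lett. Math. Phys.} 74 (2005), 181--199.

\bibitem{FSS} M.~Farinati, A.~Solotar and M.~Su\'arez-\'Alvarez, Hochschild
homology and cohomology of generalized Weyl algebras, \emph{Ann. Inst. Fourier}
53 (2003), 465--488. Numbering refers to arXiv:math/0109025.

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{KS} H.~Kraft and G.~Schwarz, Reductive group actions with
one-dimensional quotient, \emph{Publ. Math. IH\'ES} 76 (1992), 1--97.

\bibitem{MMP91} M.~Masuda, L.~Moser-Jauslin and T.~Petrie, Equivariant algebraic
vector bundles over representations of reductive groups: applications,
\emph{Proc. Nat. Acad. Sci. USA} 88 (1991), 9065--9066.

\bibitem{MMP96} M.~Masuda, L.~Moser-Jauslin and T.~Petrie, The equivariant Serre
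problem for abelian groups, \emph{Topology} 35 (1996), 329--334.

\bibitem{MP} M.~Masuda and T.~Petrie, Stably trivial equivariant algebraic
vector bundles, \emph{J. Amer. Math. Soc.} 8 (1995), 687--714.

\bibitem{Mederer} K.~Mederer, \emph{Moduli of $G$-equivariant vector bundles},
Ph.D. thesis, Brandeis University, 1995.

\bibitem{Mont} S.~Montgomery, \emph{Fixed rings of finite automorphism groups of
associative rings}, Lecture Notes in Math. 818, Springer, 1980.

\bibitem{OS} M.~Ojanguren and R.~Sridharan, Cancellation of Azumaya algebras,
\emph{J. Algebra} 18 (1971), 501--505.

\bibitem{Rickard} J.~Rickard, Derived equivalences as derived functors,
\emph{J. London Math. Soc.} 43 (1991), 37--48.

\bibitem{Schwarz} G.~Schwarz, Exotic algebraic group actions, \emph{C. R. Acad.
Sci. Paris} 309 (1989), 89--94.

\bibitem{Stafford} J.~T.~Stafford, Stably free, projective right ideals,
\emph{Compositio Math.} 54 (1985), 63--78.

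\bibitem{SA} M.~Su\'arez-\'Alvarez, Algebra structure on the Hochschild
cohomology of the ring of invariants of a Weyl algebra under a finite group,
\emph{J. Algebra} 248 (2002), 291--306.

\bibitem{Tik} A.~Tikaradze, Derived invariants of the fixed ring of enveloping
algebras of semisimple Lie algebras, arXiv:1908.06551.

\bibitem{Tsu} Y.~Tsuchimoto, Endomorphisms of Weyl algebra and $p$-curvatures,
\emph{Osaka J. Math.} 42 (2005), 435--452.

\end{thebibliography}

\end{document}
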